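\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\baselineskip=15pt

\title[Proper symplectic realizations]{Proper symplectic realizations of zero Poisson structures and local action variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a connected manifold of positive dimension, equipped with the zero Poisson structure. A proper symplectic realization of $M$ is a proper submersion $\mu:(S,\omega)\to M$ from a symplectic manifold, with coisotropic fibers. We construct one for every noncompact $M$ and for every compact nilmanifold. When $M$ is compact with finite fundamental group, we prove that there is no realization, of any dimension, which has an action variable near each point of $M$. The same is proved for realizations in which $\omega$ vanishes on the second homotopy group of a fiber. We also show that $\mathbb{CP}^1$ has no proper holomorphic symplectic realization, K\"ahler or not. These results answer, for three classes of realizations, a question of Crainic, Fernandes and M\u{a}rcu\c{t}. The question for arbitrary realizations is not settled here.
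\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Symplectic realizations of Poisson brackets go back to Lie's work on function groups, and their modern study was begun by Weinstein in \cite{We1}. Karasev and Weinstein showed that every Poisson manifold is the image of a symplectic manifold under a Poisson submersion \cite{Ka,We2}. The situation changes once a global condition is imposed on the submersion. For example, Crainic and Fernandes proved that a complete realization exists precisely when the Poisson manifold is integrable \cite{CF}.

Properness is a stronger condition than completeness, and it is not understood even for the zero Poisson structure. Take a connected manifold $M$ of dimension $m>0$. A proper symplectic realization of the zero Poisson structure on $M$ is a symplectic manifold $(S,\omega)$, of dimension $2n$, together with a proper surjective submersion
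\[
\mu:S\longrightarrow M
\]
such that any two functions pulled back from $M$ Poisson commute. We shall simply call this a \emph{realization} of $M$. One always has $n\geq m$.

If $n=m$, then the fibers are unions of Lagrangian tori, and a finite cover of $M$ inherits an integral affine structure \cite{Du}. The same conclusion holds for larger $n$ if the Hamiltonian flows of the functions on $M$ sweep out a fibration of $S$ by $m$--dimensional tori \cite{DD}. In both cases there are $m$ independent action variables near each point. It follows that $M$ cannot be compact and simply connected. For $n>m$, however, the flows need not be integrable, and in general no affine structure is induced on $M$. Crainic, Fernandes and M\u{a}rcu\c{t} raise the question whether a compact simply connected manifold, such as the two--sphere, can have a realization at all \cite[Chapter 12]{CFM}. We know of no earlier obstruction to this other than the affine one.

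We prove the following:
\begin{enumerate}
\item \textit{Every noncompact $M$ has a realization with $\omega$ exact. Every compact nilmanifold has a realization.} (See Theorem \ref{thm-open} and Proposition \ref{prop-nil}.)

\item \textit{Let $M$ be compact with finite fundamental group. Then in any realization of $M$ there is a point of $M$ near which no nonconstant function on $M$ has a periodic, or even almost periodic, Hamiltonian flow.} (See Theorem \ref{thm-ap}.)

\item \textit{For $M$ as in (2), the form $\omega$ of any realization is nonzero on $\pi_2$ of a fiber.} (See Theorem \ref{thm-asph}.)

\item \textit{If a simply connected complex manifold has a proper holomorphic realization, then its canonical bundle is globally generated. In particular, $\mathbb{CP}^1$ has none.} (See Proposition \ref{prop-hol}.)
\end{enumerate}

Statement (2) is the main result. Compared with the affine obstruction, it lowers the number of action variables needed from $m$ to one. That variable is only required to exist locally, no compatibility between different open sets is assumed, and the flows in the other $m-1$ directions may be chaotic. The statement also holds when $\pi_1(M)$ is an irreducible lattice of higher rank.

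Statements (1) and (3) together give a complete answer within one class: a simply connected manifold has a realization with $\omega$ vanishing on $\pi_2$ of the fibers if and only if it is noncompact (Corollary \ref{cor-iff}). Statement (4) answers the holomorphic form of the question for the two--sphere. We emphasize that we do not exclude a realization of $S^2$ having both of the features described in (2) and (3), so the original question remains open in that case.

The proof of (2) has two steps. We first single out, among the functions $f+c$ with $c\in\mathbb R$ which generate a given almost periodic flow, one that depends linearly on the flow. This is related in spirit to Weinstein's action homomorphism \cite{We3} and to the radiance obstruction of an affine manifold \cite{GH}. We then use these functions to change $\omega$ by an exact form so that it becomes degenerate everywhere. The patching of local torus actions in this second step resembles the use of $F$--structures by Cheeger and Gromov \cite{CG}.

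In Section \ref{se2} we collect the basic properties of realizations, and in Section \ref{se3} we give the constructions. Section \ref{se4} contains the proof of (2). In Section \ref{se5} we deduce (3) from surgery theory and a known case of the Novikov conjecture. Holomorphic realizations are treated in Section \ref{se6}.

\section{Realizations of a zero Poisson structure}\label{se2}

\subsection{Hamiltonian flows}\label{se2.1}

All manifolds are smooth and without boundary, and $M$ is always connected of dimension $m>0$. Cohomology has real coefficients unless stated otherwise. A \emph{ball} in $M$ is an open subset diffeomorphic to $\mathbb R^m$.

Let
\begin{equation}\label{e-mu}
\mu:(S,\omega)\longrightarrow M
\end{equation}
be a realization, with $\dim S=2n$. It is a locally trivial fiber bundle by Ehresmann's theorem. For $b\in M$ and an open subset $U\subset M$, write
\[
F_b:=\mu^{-1}(b),\qquad S_U:=\mu^{-1}(U).
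\]
A function $f\in C^\infty(U)$ and its pullback to $S_U$ will be denoted by the same letter. Its Hamiltonian vector field $X_f$ on $S_U$ is defined by
\begin{equation}\label{e-ham}
\iota_{X_f}\omega=-df .
\end{equation}
The defining condition of a realization says that $X_f(g)=0$ for all $f,g\in C^\infty(U)$. In other words, $X_f$ is tangent to the fibers of $\mu$. Since the fibers are compact, $X_f$ is complete. Since $\mu$ is a submersion, the linear map
\begin{equation}\label{e-inj}
T_b^*M\longrightarrow T_xF_b,\qquad df(b)\longmapsto X_f(x),
\end{equation}
is injective for every $x\in F_b$.

Each connected component of $S$ is again a realization of $M$. If $S$ is connected, then $\mu$ factors as
\begin{equation}\label{e-stein}
S\longrightarrow M'\longrightarrow M,
\end{equation}
where the second map is a finite connected covering and the first is a realization with connected fibers. A realization can also be pulled back along any covering of $M$.

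\subsection{Two operations on realizations}

The first operation is the familiar gauge transformation.

\begin{lemma}\label{lem-gauge}
For any $2$--form $\beta$ on $M$ we have $(\omega+\mu^*\beta)^n=\omega^n$.
\end{lemma}

\begin{proof}
Take $x\in F_b$. The subspace $\mu^*T_b^*M\subset T_x^*S$ is isotropic. Hence $T_x^*S$ has a basis $p_1,\dots,p_n,q_1,\dots,q_n$ such that $\omega(x)=\sum_i p_i\wedge q_i$ and $q_1,\dots,q_m$ span $\mu^*T_b^*M$. Then
\[
(\omega+\mu^*\beta)(x)=\sum_i (p_i+r_i)\wedge q_i,
\]
where each $r_i$ is a linear combination of the $q_j$. The top exterior power is therefore unchanged.
\end{proof}

\begin{lemma}\label{lem-sub}
Let $Z\subset S$ be a nonempty connected symplectic submanifold, closed as a subset, to which all the $X_f$ are tangent. Then $\mu|_Z$ is a realization of $M$. This applies to each component of the fixed point set of a compact Lie group acting on $S$ and preserving $\omega$ and $\mu$.
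\end{lemma}

\begin{proof}
The Hamiltonian vector field of $f|_Z$ is $X_f|_Z$, so the functions from $M$ Poisson commute on $Z$. By the injectivity of \eqref{e-inj}, the map $\mu|_Z$ is a submersion. It is proper, so its image is open and closed, and hence equals $M$.

A component of the fixed point set of a compact group of symplectomorphisms is a symplectic submanifold. If the group preserves $\mu$, then it preserves each $X_f$, which is therefore tangent to that component.
\end{proof}

\section{Construction of realizations}\label{se3}

Both constructions use the following observation. If $P\to M$ is a proper surjective submersion, then composing it with a realization of $P$ gives a realization of $M$.

\subsection{Noncompact manifolds}

\begin{theorem}\label{thm-open}
Every noncompact $M$ has a realization $(S,\omega)$ with $\omega$ exact and $\dim S=m(m+1)$.
\end{theorem}

\begin{proof}
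Fix a Riemannian metric on $M$, and let $P$ be a connected component of its orthonormal frame bundle. The projection $P\to M$ is a proper surjective submersion, and $P$ is noncompact of dimension $N:=m(m+1)/2$. The solder form and the Levi--Civita connection form together trivialize $TP$.

By a theorem of Hirsch \cite{Hi}, a connected noncompact parallelizable manifold of dimension $N$ admits an immersion into $\mathbb R^N$. Let $(a_1,\dots,a_N):P\to\mathbb R^N$ be one, and set
\[
S:=P\times(\mathbb R/\mathbb Z)^N,\qquad \omega:=d\Big(\sum_{i=1}^N a_i\,d\theta_i\Big),
\]
where the $\theta_i$ are the coordinates on the torus. As the $a_i$ are local coordinates on $P$, the form $\omega$ is symplectic and the fibers of $S\to P$ are Lagrangian. The composition $S\to P\to M$ is the required realization.
\end{proof}

In particular, the complement of a point in a compact manifold has a realization. So an obstruction for a compact manifold has to involve all of it.

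\subsection{Nilmanifolds}

\begin{proposition}\label{prop-nil}
Every compact nilmanifold $M$ has a realization in which $S$ is an aspherical manifold.
\end{proposition}

\begin{proof}
The group $\pi_1(M)$ is a quotient of a finitely generated free nilpotent group $\Gamma$. Let $G$ be the real Malcev completion of $\Gamma$, with Lie algebra $\mathfrak g$. The quotient map extends to a surjection of Malcev completions, and hence gives a submersion
\[
A:=\Gamma\backslash G\longrightarrow M
\]
\cite[Chapter II]{Ra}. It suffices to realize $A$.

We use Scheuneman's affine structure \cite{Sc}. The Lie algebra $\mathfrak g$ is positively graded, so the grading derivation $\delta$ is invertible. Sending $x\in\mathfrak g$ to the affine map $y\mapsto \delta x+[x,y]$ defines a homomorphism $\mathfrak g\to\mathfrak{aff}(\mathfrak g)$. It integrates to an affine action of $G$ on $\mathfrak g$ with linear part $\mathrm{Ad}$. The orbit map of $0$ is a local diffeomorphism because $\delta$ is invertible. Thus $A$ has an affine structure with linear holonomy $\mathrm{Ad}(\Gamma)$.

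This holonomy preserves the $\mathbb Z$--span of $\log\Gamma$, which is a lattice in $\mathfrak g$ \cite[Theorem 2.12]{Ra}. The dual lattice defines a bundle of lattices $\Lambda\subset T^*A$ whose local sections are closed $1$--forms. Hence the canonical symplectic form descends to $S:=T^*A/\Lambda$, and $S\to A$ is a Lagrangian torus bundle.
\end{proof}

\begin{remark}
Benoist found compact nilmanifolds with no complete affine structure \cite{Be}. A compact affine manifold with nilpotent holonomy and parallel volume is complete \cite{FGH}, so these have no integral affine structure. Hence a compact manifold can have a realization without being integral affine.
\end{remark}

\section{Local action variables}\label{se4}

Fix a realization $\mu$ as in \eqref{e-mu}.

\subsection{Almost periodic functions}\label{se4.1}

\begin{definition}
Let $U\subset M$ be a connected open subset. A function $f\in C^\infty(U)$ is called \emph{almost periodic} if the flow of $X_f$ is a dense one--parameter subgroup of a compact torus $T_f$ acting smoothly and faithfully on $S_U$. The set of these functions is denoted by $\mathcal A(U)$.
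\end{definition}

Constants are almost periodic, with $T_f$ trivial. An \emph{action variable} is a function $f\in \mathcal A(U)$ for which $T_f$ is a circle.

The flow of $X_f$ preserves $\omega$ and $\mu$, so the same is true of $T_f$. Therefore the restriction of $f$ to a smaller connected open set is almost periodic. Also, $T_f$ preserves $X_g$ for every $g\in C^\infty(U)$. If $g\in\mathcal A(U)$, it follows that $T_f$ commutes with $T_g$. Then the flow of any linear combination of $X_f$ and $X_g$ lies in the image of $T_f\times T_g$, and its closure there is a torus. Thus $\mathcal A(U)$ is a vector space, and the flows of any finitely many of its elements lie in a single compact torus preserving $\omega$ and $\mu$.

In Sections \ref{se4.1} and \ref{se4.2} we assume that the fibers of $\mu$ are connected.

\begin{lemma}\label{lem-crit}
If $f\in\mathcal A(U)$ has a critical point, then $f$ is constant.
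\end{lemma}

\begin{proof}
Suppose that $df(b)=0$, so that $X_f$ vanishes on $F_b$. Take $x\in F_b$, and let $L\in\mathrm{End}(T_xS)$ be the linearization of $X_f$ at $x$. Then $L$ vanishes on $T_xF_b$. Since $X_f$ is tangent to all the fibers, the image of $L$ lies in $T_xF_b$. Hence $L^2=0$.

On the other hand, $X_f$ is a Killing field for any $T_f$--invariant Riemannian metric, so $L$ is skew--symmetric. Consequently $L=0$. A Killing field on the connected manifold $S_U$ whose $1$--jet vanishes at a point is identically zero. So $df=0$.
\end{proof}

\subsection{Normalization}\label{se4.2}

Consider the following condition on $M$:
\begin{equation}\label{e-H}
H^1(\pi_1(M),V)=0\ \text{ for every finite dimensional real representation } V.
\end{equation}
It holds if $\pi_1(M)$ is finite. By Margulis, it also holds if $\pi_1(M)$ is an irreducible lattice in a connected semisimple Lie group of real rank at least two with finite center and no compact factors \cite[Chapter IX]{Ma}. By Shapiro's lemma it passes to finite coverings. It says that $H^1(M,\mathcal V)=0$ for every local system $\mathcal V$ of finite dimensional real vector spaces.

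\begin{proposition}\label{prop-nu}
Assume \eqref{e-H}. Then there are linear maps
\[
\nu_U:\mathcal A(U)\longrightarrow\mathbb R,
\]
one for each ball $U\subset M$, such that $\nu_U(1)=1$ and $\nu_W(f|_W)=\nu_U(f)$ for every ball $W\subset U$.
\end{proposition}

\begin{proof}
Let $\mathcal H^j$ be the local system on $M$ with stalks $H^j(F_b)$. For a ball $U$ we have $\mathcal H^j(U)=H^j(S_U)$. The class of $\omega^j$ is a global section of $\mathcal H^{2j}$. Let $k\geq0$ be the largest integer for which $[\omega^k]$ is a nonzero section. We make two global choices.

First, consider the exact sequence of local systems
\[
0\longrightarrow\mathbb R\cdot[\omega^k]\longrightarrow\mathcal H^{2k}\longrightarrow\mathcal Q\longrightarrow0 .
\]
Its extension class lies in $H^1(M,\mathcal Q^*)=0$. So we may fix a homomorphism of local systems
\begin{equation}\label{e-ell}
\ell:\mathcal H^{2k}\longrightarrow\mathbb R\quad\text{with}\quad \ell([\omega^k])=1 .
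\end{equation}

Second, by the choice of $k$, the form $\omega^{k+1}$ is exact on $S_U$ for every ball $U$. Its primitives on $S_U$, taken modulo exact forms, constitute a torsor for $\mathcal H^{2k+1}(U)$. Restriction to a smaller ball is a bijection of these torsors. They therefore define a torsor on $M$ for the local system $\mathcal H^{2k+1}$. It has a global section because $H^1(M,\mathcal H^{2k+1})=0$. Fix one, and call a primitive of $\omega^{k+1}$ on $S_U$ \emph{distinguished} if it represents this section. Any two distinguished primitives on $S_U$ differ by an exact form, and a distinguished primitive stays distinguished over a smaller ball.

Let $T$ be a compact torus acting on $S_U$ and preserving $\omega$. We claim that there is a $T$--invariant distinguished primitive. Take any distinguished primitive $\gamma$. For $t\in T$ the form $t^*\gamma-\gamma$ is closed. Since $T$ is connected, it acts trivially on cohomology, and hence
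\[
T\longrightarrow H^{2k+1}(S_U),\qquad t\longmapsto[t^*\gamma-\gamma],
\]
is a continuous homomorphism. It is zero because $T$ is compact. So the average of $\gamma$ over $T$ differs from $\gamma$ by a closed form whose periods all vanish. This average is distinguished, which proves the claim.

Now take $f\in\mathcal A(U)$ and a $T_f$--invariant distinguished primitive $\gamma$. By Cartan's formula and \eqref{e-ham},
\[
d(\iota_{X_f}\gamma)=-\iota_{X_f}\omega^{k+1}=(k+1)\,df\wedge\omega^k .
\]
Hence the form $f\omega^k-\frac{1}{k+1}\iota_{X_f}\gamma$ is closed on $S_U$, and we define
\begin{equation}\label{e-nu}
\nu_U(f):=\ell\Big(\Big[f\omega^k-\frac{1}{k+1}\,\iota_{X_f}\gamma\Big]\Big)\in\mathbb R .
\end{equation}

Any other $T_f$--invariant distinguished primitive has the form $\gamma+d\epsilon$. As $d\epsilon$ is invariant, we may replace $\epsilon$ by its average over $T_f$. Then $\iota_{X_f}d\epsilon=-d(\iota_{X_f}\epsilon)$ is exact. So \eqref{e-nu} is independent of the choice of $\gamma$.

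Compatibility with restriction follows at once. For $f,g\in\mathcal A(U)$, the claim provides one distinguished primitive that is invariant under $T_f\times T_g$. It can be used in \eqref{e-nu} for every linear combination of $f$ and $g$, which shows that $\nu_U$ is linear. Finally, $\nu_U(1)=1$ by \eqref{e-ell}.
\end{proof}

For a ball $U$, define
\[
\mathcal A_0(U):=\ker\nu_U .
\]
Then $\mathcal A(U)=\mathbb R\oplus\mathcal A_0(U)$, and restriction to smaller balls preserves this decomposition.

\begin{lemma}\label{lem-lambda}
Let $W$ be a ball and $E\subset\mathcal A_0(W)$ a finite dimensional subspace. There is a $1$--form $\lambda$ on $S_W$ such that
\[
\lambda(X_f)=f\quad\text{and}\quad L_{X_f}\lambda=0\qquad\text{for all } f\in E .
\]
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_r$ be a basis of $E$. The space $E$ contains no nonzero constant. So by Lemma \ref{lem-crit} the differentials $de_j$ are linearly independent at every point of $W$. By \eqref{e-inj} the vector fields $X_{e_j}$ are linearly independent at every point of $S_W$. Choose $1$--forms $\alpha_1,\dots,\alpha_r$ on $S_W$ with $\alpha_i(X_{e_j})=\delta_{ij}$.

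The torus $T=\prod_jT_{e_j}$ preserves each $e_j$ and each $X_{e_j}$. So we may average the $\alpha_i$ over $T$ without changing the values $\alpha_i(X_{e_j})$. After that, $\lambda:=\sum_je_j\alpha_j$ has both required properties.
\end{proof}

\subsection{The obstruction}

\begin{theorem}\label{thm-ap}
Let $M$ be a compact manifold satisfying \eqref{e-H}, for instance one with finite fundamental group, and let $\mu:(S,\omega)\to M$ be a realization. Then there is a point $b\in M$ such that every almost periodic function on a connected open neighborhood of $b$ is constant.
\end{theorem}

\begin{proof}
Assume to the contrary that there is a nonconstant almost periodic function near each point of $M$.

We first reduce to connected fibers. Let $f\in\mathcal A(U)$ be nonconstant. Each component of $S_U$ surjects onto $U$, so the proof of Lemma \ref{lem-crit}, applied to one such component, shows that $f$ has no critical points. Thus our assumption persists when $S$ is replaced by one of its components and $M$ by the covering $M'$ in \eqref{e-stein}. So does \eqref{e-H}. We may therefore suppose that the fibers of $\mu$ are connected.

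By compactness, there are balls $U_1,\dots,U_N$, open sets $V_i$ with $\overline{V_i}\subset U_i$ which cover $M$, and nonconstant functions $f_i\in\mathcal A(U_i)$. Subtracting constants, we arrange that $f_i\in\mathcal A_0(U_i)$.

For $b\in M$ set
\[
J(b):=\{i\mid b\in\overline{V_i}\}.
\]
Choose a ball $W_b$ containing $b$ such that $W_b\subset U_i$ for $i\in J(b)$, and $W_b\cap\overline{V_i}=\emptyset$ for $i\notin J(b)$. The restrictions $f_i|_{W_b}$, $i\in J(b)$, lie in $\mathcal A_0(W_b)$. So Lemma \ref{lem-lambda} gives a $1$--form $\lambda_b$ on $S_{W_b}$ with
\begin{equation}\label{e-lb}
\lambda_b(X_{f_i})=f_i\quad\text{and}\quad L_{X_{f_i}}\lambda_b=0\qquad\text{for all } i\in J(b).
\end{equation}
Take a finite set $B\subset M$ such that $\{W_b\}_{b\in B}$ covers $M$, and a partition of unity $\{\chi_b\}_{b\in B}$ on $M$ subordinate to this cover. Define the global $1$--form
\[
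\lambda:=\sum_{b\in B}\chi_b\,\lambda_b
\]
on $S$.

Fix $i$. If $W_b$ meets $V_i$, then $i\in J(b)$. Hence \eqref{e-lb} applies to every term that contributes to $\lambda$ over $V_i$. Moreover, $X_{f_i}(\chi_b)=0$, because $\chi_b$ is pulled back from $M$. Consequently, on $S_{V_i}$ we have $\lambda(X_{f_i})=f_i$ and $L_{X_{f_i}}\lambda=0$, and therefore
\[
\iota_{X_{f_i}}d\lambda=-df_i=\iota_{X_{f_i}}\omega .
\]
The vector field $X_{f_i}$ has no zeros, by Lemma \ref{lem-crit}. Since the $V_i$ cover $M$, the $2$--form $\omega-d\lambda$ has a nonzero kernel at every point of $S$. As $S$ is compact, Stokes' theorem gives
\[
\int_S\omega^n=\int_S(\omega-d\lambda)^n=0 .
\]
This contradicts the nondegeneracy of $\omega$.
\end{proof}

\begin{remark}
Some condition on $\pi_1(M)$ is necessary. For the projection $(x,y)\mapsto x$ of $(\mathbb R^2/\mathbb Z^2,\,dx\wedge dy)$, the function $x$ is a local action variable everywhere. Here $k=0$, and the torsor of primitives $(x+c)\,dy$ used in the proof of Proposition \ref{prop-nu} has no global section.
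\end{remark}

\section{Aspherical realizations}\label{se5}

\subsection{Recollection: higher signatures}

Let $L(X)$ denote the total Hirzebruch class of a closed oriented manifold $X$, and let $u_X:X\to B\pi_1(X)$ classify its universal covering. We shall use the following two theorems.

\begin{enumerate}[label=(\Alph*)]
\item \cite[Theorem 6.5]{Da} Let $B$ be a closed connected oriented manifold of dimension at least five, and let $s\in\bigoplus_{j>0}H^{4j}(B,\mathbb Q)$ satisfy $(u_B)_*(s\cap[B])=0$. Then there are an integer $r\neq0$ and an orientation preserving homotopy equivalence $h:B'\to B$ of closed smooth manifolds such that $L(B')=h^*(L(B)+rs)$.

\item \cite{CGM,Mat,HS} Let $\pi$ be a discrete group, and let $z$ belong to the subring of $H^*(B\pi,\mathbb Q)$ generated by the classes of degree at most two. For a closed oriented manifold $X$ with a map $u:X\to B\pi$, the number $\langle L(X)\cup u^*z,[X]\rangle$ is an invariant of oriented homotopy type.
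\end{enumerate}

A closed oriented manifold $M$ is called \emph{rationally inessential} if $(u_M)_*[M]=0$ in rational homology. This holds if $M$ is simply connected. The next lemma is a formal consequence of (A) and (B), and we claim no novelty for it.

\begin{lemma}\label{lem-nov}
Let $S\to M$ be a smooth fiber bundle of closed connected oriented manifolds, with $M$ rationally inessential and $\dim S=2n$. If $x\in H^2(S)$ vanishes on $\pi_2(S)$, then $\langle x^n,[S]\rangle=0$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the sphere of dimension eight, and let $s$ be the generator of $H^8(\Sigma,\mathbb Z)$. Put
\[
B:=M\times\Sigma,\qquad E:=S\times\Sigma ,
\]
and let $T_v$ be the vertical tangent bundle of $E\to B$. We omit pullbacks along projections from the notation. Since $(u_B)_*(s\cap[B])=(u_M)_*[M]=0$, statement (A) provides $r\neq0$ and $h:B'\to B$, which we may take to be smooth.

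Let $E'\to B'$ be the pullback of the bundle $E\to B$ along $h$. The induced map $\widetilde h:E'\to E$ is an orientation preserving homotopy equivalence. As $TE'\cong TB'\oplus\widetilde h^*T_v$, we have
\begin{equation}\label{e-L}
L(E')=\widetilde h^*\big(L(E)+r\,s\cup L(T_v)\big).
\end{equation}

By Hopf's theorem, $x$ is pulled back from $H^2(B\pi_1(S))$. The group $\pi_1(S)=\pi_1(E)$ is finitely presented, so $x$ is a real linear combination of pullbacks of rational classes of degree two. Hence (B) applies to $x^n$, and together with \eqref{e-L} it gives
\[
0=r\,\langle s\cup L(T_v)\cup x^n,[E]\rangle=r\,\langle x^n,[S]\rangle .
\]
The last equality holds because $s\cup x^n$ already has top degree.
\end{proof}

\subsection{Spheres in the fibers}

\begin{theorem}\label{thm-asph}
Let $M$ be compact with finite fundamental group, and let $\mu:(S,\omega)\to M$ be a realization. Then for every component $F$ of every fiber there is a smooth map $v:S^2\to F$ with $\int_{S^2}v^*\omega\neq0$.
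\end{theorem}

\begin{proof}
Pull back to the universal covering of $M$, which is compact, and pass to the component of the total space containing a copy of $F$. So we may assume that $M$ is simply connected and that $S$ is connected. Then $F$ is a whole fiber. Suppose that $[\omega]$ vanishes on $\pi_2(F)$.

By the exact sequence
\[
\pi_2(F)\longrightarrow\pi_2(S)\longrightarrow\pi_2(M)=H_2(M,\mathbb Z),
\]
the homomorphism $[\omega]:\pi_2(S)\to\mathbb R$ factors through a subgroup of $H_2(M,\mathbb Z)$. Since $\mathbb R$ is divisible, it extends to $H_2(M,\mathbb Z)$. Hence there is a closed $2$--form $\beta$ on $M$ such that $x:=[\omega-\mu^*\beta]$ vanishes on $\pi_2(S)$. Now Lemma \ref{lem-nov} gives $\langle x^n,[S]\rangle=0$, whereas Lemma \ref{lem-gauge} gives $\langle x^n,[S]\rangle=\int_S\omega^n\neq0$. This is a contradiction.
\end{proof}

Combining Theorem \ref{thm-open} with Theorem \ref{thm-asph}, we obtain the following.

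\begin{corollary}\label{cor-iff}
For a manifold $M$ with finite fundamental group, the following three statements are equivalent:
\begin{enumerate}
\item $M$ is noncompact.
\item $M$ has a realization with $\omega$ exact.
\item $M$ has a realization with $[\omega]$ vanishing on $\pi_2$ of each component of the fibers.
\end{enumerate}
\end{corollary}

\begin{remark}
By Lemma \ref{lem-sub}, the conclusions of Theorem \ref{thm-ap} and Theorem \ref{thm-asph} also hold for each component of the fixed point set of a compact group of symmetries of $(S,\omega,\mu)$. For example, suppose that $M$ is compact with finite fundamental group and that a Hamiltonian torus action on $S$ preserves $\mu$. Such an action has fixed points, and no component of its fixed point set can be symplectically aspherical.
\end{remark}

\section{Holomorphic realizations}\label{se6}

Let $M$ be a complex manifold. A \emph{proper holomorphic realization} of its zero Poisson structure is a proper surjective holomorphic submersion $\mu:(S,\Omega)\to M$, with coisotropic fibers, from a holomorphic symplectic manifold. No K\"ahler condition is imposed. In this setting a standard period argument already excludes the projective line, with no hypothesis on the flows or on $\pi_2$. In this section $m$ and $2n$ denote the complex dimensions of $M$ and $S$.

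\begin{proposition}\label{prop-hol}
If $M$ is simply connected and has a proper holomorphic realization, then $K_M$ is generated by its global holomorphic sections. In particular, $\mathbb{CP}^1$ has no proper holomorphic realization.
\end{proposition}

\begin{proof}
We may assume that $S$ is connected, so the fibers are connected. Let $d=2n-m$ be their complex dimension. The local system with stalks $H^d(F_b,\mathbb C)$ is trivial. Let $c$ be a global section of it.

Take a coordinate ball $(U,z)$, and represent $c$ by a closed $d$--form $\tau$ on $S_U$. Write
\[
\Omega^n=dz_1\wedge\dots\wedge dz_m\wedge\psi ,
\]
where $\psi$ restricts to a nowhere vanishing holomorphic $d$--form $\psi_b$ on each fiber $F_b$. Integrating the closed form $\Omega^n\wedge\tau$ along the fibers gives the closed form
\[
\eta_c:=\Big(\int_{F_b}\psi_b\wedge\tau\Big)\,dz_1\wedge\dots\wedge dz_m
\]
on $U$. It has type $(m,0)$, so it is holomorphic. Since $\psi_b$ is closed, the value $\eta_c(b)$ depends only on the class $c(b)$. Hence these local forms patch together to give $\eta_c\in H^0(M,K_M)$.

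Given $b\in M$, choose $c$ with $c(b)=[\overline{\psi_b}]$. Then $\eta_c(b)\neq0$, because $\int_{F_b}\psi_b\wedge\overline{\psi_b}\neq0$.
\end{proof}

\begin{thebibliography}{CGM}

\bibitem[Be]{Be} Y. Benoist, Une nilvari\'et\'e non affine, \textit{J. Differential Geom.} \textbf{41} (1995), 21--52.

\bibitem[CG]{CG} J. Cheeger and M. Gromov, Collapsing Riemannian manifolds while keeping their curvature bounded. I, \textit{J. Differential Geom.} \textbf{23} (1986), 309--346.

\bibitem[CGM]{CGM} A. Connes, M. Gromov and H. Moscovici, Group cohomology with Lipschitz control and higher signatures, \textit{Geom. Funct. Anal.} \textbf{3} (1993), 1--78.

\bibitem[CF]{CF} M. Crainic and R. L. Fernandes, Integrability of Poisson brackets, \textit{J. Differential Geom.} \textbf{66} (2004), 71--137.

\bibitem[CFM]{CFM} M. Crainic, R. L. Fernandes and I. M\u{a}rcu\c{t}, \textit{Lectures on Poisson Geometry}, Graduate Studies in Mathematics 217, Amer. Math. Soc., 2021.

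\bibitem[Da]{Da} J. F. Davis, Manifold aspects of the Novikov conjecture, in \textit{Surveys on Surgery Theory, Vol. 1}, Ann. of Math. Stud. 145, Princeton Univ. Press, 2000, 195--224.

\bibitem[DD]{DD} P. Dazord and T. Delzant, Le probl\`eme g\'en\'eral des variables actions-angles, \textit{J. Differential Geom.} \textbf{26} (1987), 223--251.

\bibitem[Du]{Du} J. J. Duistermaat, On global action-angle coordinates, \textit{Comm. Pure Appl. Math.} \textbf{33} (1980), 687--706.

\bibitem[FGH]{FGH} D. Fried, W. Goldman and M. W. Hirsch, Affine manifolds with nilpotent holonomy, \textit{Comment. Math. Helv.} \textbf{56} (1981), 487--523.

\bibitem[GH]{GH} W. Goldman and M. W. Hirsch, The radiance obstruction and parallel forms on affine manifolds, \textit{Trans. Amer. Math. Soc.} \textbf{286} (1984), 629--649.

\bibitem[HS]{HS} B. Hanke and T. Schick, The strong Novikov conjecture for low degree cohomology, \textit{Geom. Dedicata} \textbf{135} (2008), 119--127.

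\bibitem[Hi]{Hi} M. W. Hirsch, On imbedding differentiable manifolds in Euclidean space, \textit{Ann. of Math.} \textbf{73} (1961), 566--571.

\bibitem[Ka]{Ka} M. V. Karasev, Analogues of the objects of Lie group theory for nonlinear Poisson brackets, \textit{Math. USSR-Izv.} \textbf{28} (1987), 497--527.

\bibitem[Ma]{Ma} G. A. Margulis, \textit{Discrete Subgroups of Semisimple Lie Groups}, Springer-Verlag, 1991.

\bibitem[Mat]{Mat} V. Mathai, The Novikov conjecture for low degree cohomology classes, \textit{Geom. Dedicata} \textbf{99} (2003), 1--15.

\bibitem[Ra]{Ra} M. S. Raghunathan, \textit{Discrete Subgroups of Lie Groups}, Springer-Verlag, 1972.

\bibitem[Sc]{Sc} J. Scheuneman, Affine structures on three-step nilpotent Lie algebras, \textit{Proc. Amer. Math. Soc.} \textbf{46} (1974), 451--454.

\bibitem[We1]{We1} A. Weinstein, The local structure of Poisson manifolds, \textit{J. Differential Geom.} \textbf{18} (1983), 523--557.

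\bibitem[We2]{We2} A. Weinstein, Symplectic groupoids and Poisson manifolds, \textit{Bull. Amer. Math. Soc.} \textbf{16} (1987), 101--104.

\bibitem[We3]{We3} A. Weinstein, Cohomology of symplectomorphism groups and critical values of Hamiltonians, \textit{Math. Z.} \textbf{201} (1989), 75--82.

\end{thebibliography}

\end{document}
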